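\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, geometry, hyperref}

\newtheorem{introlemma}{Lemma}[section]
\newtheorem{introtheorem}[introlemma]{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{introdefinition}[introlemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ol}{\overline}

\title{Bounding cyclic composition factors of finite groups by character fields}
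\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite group is $k$-rational if the field of values of each of its irreducible characters has degree at most $k$ over $\Q$. Thompson bounded the cyclic composition factors of $1$-rational groups. For larger $k$, bounds have been known for solvable groups and for groups whose alternating composition factors have bounded degree. In this paper, we remove these restrictions: a cyclic composition factor of any $k$-rational group has order $O(k^2\log\log k)$, and the exponent $2$ is best possible. We also obtain an absolute bound for semi-rational groups. It follows that the prime graph of a $k$-rational group has as its vertex set either a set of bounded primes or an initial segment of the primes.
\end{abstract}

\section{Introduction}

In this paper, we study which primes can be the order of a composition factor of a finite group whose characters are close to being rational. For an irreducible character $\chi$ of $G$, let $\Q(\chi)$ be the field generated by its values, and let $\Q(G)$ be the compositum of these fields.

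\begin{introdefinition}
A finite group $G$ is \emph{$k$-rational} if $|\Q(\chi):\Q|\le k$ for all $\chi\in\Irr(G)$. It is \emph{semi-rational} if the generators of each cyclic subgroup lie in at most two conjugacy classes of $G$.
\end{introdefinition}

Some authors require the degrees to divide $k$, which is a stronger condition. The $1$-rational groups are the rational groups, and the $2$-rational groups are called quadratic rational. The \emph{cut} groups, whose integral group rings have only trivial central units, are both quadratic rational and semi-rational.

The subject began with solvable groups. Gow \cite{Gow} proved that a solvable rational group is a $\{2,3,5\}$-group, and Farias e Soares \cite{FeS} bounded the primes dividing the order of a solvable group in terms of $|\Q(G):\Q|$. Chillag and Dolfi \cite{CD} treated solvable semi-rational groups, and Tent \cite{Tent} treated solvable $k$-rational groups. These results restrict the vertices of the prime graph, and they underlie the current work on prime graphs of such solvable groups \cite{BKMR, CDPRV, DGR}.

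For arbitrary groups, the nonabelian composition factors are understood. Feit and Seitz \cite{FS} determined them for rational groups, and Trefethen proved the following.

\begin{introlemma}\label{trefethen}
\cite{Trefethen} For each $k$, only finitely many nonabelian simple groups other than alternating groups are composition factors of $k$-rational groups.
\end{introlemma}

Less is known about the cyclic factors. Thompson \cite{Thompson} showed that in a rational group they have order at most $11$. Moret\'o \cite{Moreto} extended Tent's theorem to nonsolvable groups, but his bound depends on the largest degree of an alternating composition factor as well as on $k$. Every symmetric group is rational, so this degree can be arbitrarily large. The problem left open by this work is whether Thompson's theorem extends to all $k$: \emph{are the cyclic composition factors of a $k$-rational group bounded in terms of $k$ alone?} To our knowledge, this was not known for any $k\ge2$, nor for cut groups. \\

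\noindent{\bf Main result.} The answer is yes for every $k$. The largest order of a cyclic composition factor of a $k$-rational group is $k^{2+o(1)}$ as $k\to\infty$. \\

The upper bound takes the following form.

\begin{introtheorem}[See Corollaries \ref{degree} and \ref{exponent}]
There is an absolute constant $C$ such that the following hold whenever a finite group $G$ has a composition factor of prime order $p$.
\begin{enumerate}[(1)]
\item If $G$ is $k$-rational, then $p\le Ck^2\log\log(k+2)$.
\item If the exponent of $\Gal(\Q(G)/\Q)$ divides $m\ge2$, then $p\le\exp(m^C)$. In particular, $p$ is absolutely bounded if $G$ is semi-rational.
\end{enumerate}
\end{introtheorem}

Our argument has a parallel in the work of Keller, Pettigrew, Solotko, and Zheng \cite{KPSZ} on prime graphs of groups with a prescribed nonabelian composition factor $T$. They decide which edges meet a prime $p\nmid|T|$ by asking which elements have the eigenvalue $1$ on a chief factor of $p$-power order. In \cite[Proposition 2.2.5]{KPSZ} they take a minimal counterexample, show that its abelian normal subgroups are cyclic, and arrive at a central extension of $T$ whose representations can be examined directly. Our reduction is similar, with eigenvalues of large order in place of the eigenvalue $1$. Their coprime arguments are not available here, since $p$ may divide the order of an alternating factor.

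Two ideas are borrowed. The translation of rationality into a condition on eigenvectors is due to Gow and Farias e Soares \cite{Gow, FeS}. Bounding an eigenspace by the number of conjugates needed to generate a group is a standard device from regular orbit problems \cite{HLS}. The new ingredient is the hypothesis in Definition \ref{pair}. Rationality does not pass to subgroups, but this weak form of it survives every step of the reduction, including the steps that remove large alternating groups. Section \ref{general} develops the reduction, and Section \ref{results} deduces the bounds. The proof uses the classification of the finite simple groups.

We close with notation. All groups are finite, $\pi(G)$ is the set of primes dividing $|G|$, and $F(G)$ is the Fitting subgroup. A \emph{component} is a quasisimple subnormal subgroup, and $E(G)$ is the product of the components. We write $\Q_N$ for the $N$th cyclotomic field, $\varphi$ for Euler's function, and $\omega(N)$ for the number of prime divisors of $N$. The letter $C$ denotes a positive absolute constant, which may change from line to line. For $N\ge3$ we have the classical estimates
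\[\varphi(N)\ge \frac{N}{C\log\log N},\qquad \omega(N)+1\le \frac{C\log N}{\log\log N}.\]

\section{Linear groups in which every vector is an eigenvector}\label{general}

In this section, we turn a cyclic composition factor into a linear group with many eigenvectors and then determine the structure of a smallest such group.

Fix an absolute constant $C_0\ge1$ such that $\varphi(M)\le x$ implies $M\le C_0x\log\log x$ for all $x\ge16$, and put $\varepsilon=(96C_0)^{-1/2}$. Throughout the section, $p$ is a prime larger than a suitable absolute constant, and
\[k=\varepsilon\sqrt{p/\log\log p}.\]
Thus $p^{1/4}\le k\le p^{1/2}$.

\subsection{Thin characters and eigenpairs}

The following notion lets us treat degrees and exponents of Galois groups together.

\begin{definition}
An irreducible character $\chi$ is \emph{thin} if $|\Q(\chi)\cap\Q_N:\Q|\le\max\{k,N^{1/4}\}$ for all $N\ge1$. An element of $\F_p^\times$ is \emph{large} if its order is at least $(p-1)/k$.
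\end{definition}

Let $J(\chi,N)$ be the group of those $j\in(\Z/N\Z)^\times$ for which some automorphism of $\ol\Q$ fixes $\chi$ and raises the $N$th roots of unity to the $j$th power.

\begin{lemma}\label{galois}
Let $\chi\in\Irr(G)$. Then $|\Q(\chi)\cap\Q_N:\Q|=\varphi(N)/|J(\chi,N)|$. If $A\unlhd G$ is abelian and $\lambda$ is a linear constituent of $\chi_A$ of order $N$, then $\lambda^j$ is $G$-conjugate to $\lambda$ for all $j\in J(\chi,N)$.
\end{lemma}

\begin{proof}
By Galois theory, $J(\chi,N)$ is the group $\Gal(\Q_N/\Q(\chi)\cap\Q_N)$. An automorphism fixing $\chi$ permutes the constituents of $\chi_A$, which form one $G$-orbit by Clifford's theorem.
\end{proof}

We now state the hypothesis on which we will induct.

\begin{definition}\label{pair}
An \emph{eigenpair} $(G,V)$ consists of a group $G$ and a faithful irreducible $\F_pG$-module $V$ with the following properties.
\begin{enumerate}
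\item[(E)] For each nonzero $v\in V$ there are $g\in G$ and a large $\zeta\in\F_p^\times$ with $gv=\zeta v$.
\item[(R)] Let $\chi\in\Irr(G)$ be faithful, and suppose that $\chi_L$ has no trivial constituent for each component $L$ of $G$ with $C_V(L)=0$. Then $\chi$ is thin.
\end{enumerate}
\end{definition}

\begin{lemma}\label{start}
If some group has a composition factor of order $p$ and all of its irreducible characters are thin, then an eigenpair exists.
\end{lemma}

\begin{proof}
Passing to a quotient, we obtain such a group $G$ with a minimal normal $p$-subgroup $U$. Then $V=\Irr(U)$ is an irreducible $\F_pG$-module. Let $1\ne\lambda\in V$ and choose $\chi\in\Irr(G)$ over $\lambda$. By Lemma \ref{galois}, the cyclic group $J(\chi,p)$ has order at least $(p-1)/k$, and its generator $\zeta$ has the property that $\lambda^\zeta$ is conjugate to $\lambda$. Hence $(G/C_G(V),V)$ satisfies (E). It satisfies (R) because all of its irreducible characters are thin.
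\end{proof}

\subsection{The reduction}

For the rest of Section \ref{general}, we assume that an eigenpair exists, and we fix an eigenpair $(G,V)$ with $n=\dim V$ minimal. Note that $O_p(G)=1$.

\begin{proposition}\label{reduction}
Every abelian normal subgroup of $G$ is cyclic, and $C_V(L)=0$ for every component $L$ of $G$.
\end{proposition}

\begin{proof}
Let $M$ be either an abelian normal subgroup of $G$ or the group $E(G)$. We attach a \emph{type} to each irreducible $\F_pM$-module and to each irreducible complex character of $M$. In the first case, the type is the kernel. In the second, it is the set of components that act nontrivially. Observe that a component acts on an irreducible $E(G)$-module either trivially or without nonzero fixed vectors. The group $G$ acts on types, and Galois conjugate characters have the same type.

Let $V_\tau$ be the sum of the irreducible $M$-submodules of $V$ of type $\tau$. By Clifford's theorem, $V$ is the direct sum of the nonzero spaces $V_\tau$, and $G$ permutes these transitively. Fix one of them, say $W=V_\tau$, and let $H$ be the stabilizer of $\tau$. Then $W$ is an irreducible $H$-module, and $H$ contains both $M$ and $E(G)$. Put $\ol H=H/C_H(W)$. We claim that $(\ol H,W)$ is an eigenpair.

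If $0\ne v\in W$ and $gv=\zeta v$, then $gW\cap W\neq0$, so $g\in H$. This proves (E).

For (R), let $\psi\in\Irr(\ol H)$ be faithful, with no trivial constituent on any component of $\ol H$ that has no nonzero fixed vector in $W$. We regard $\psi$ as a character of $H$ and show first that every irreducible constituent of $\psi_M$ has type $\tau$.
\begin{itemize}
\item Suppose $M$ is abelian. Its image in $\ol H$ is the cyclic normal subgroup $M/\tau$. The constituents of $\psi$ on this subgroup are conjugate, so they have a common kernel. This kernel is trivial because $\psi$ is faithful.
\item Suppose $M=E(G)$. The components outside $\tau$ lie in $C_H(W)$. Those in $\tau$ map to components of $\ol H$ with no nonzero fixed vector in $W$, so $\psi$ has no trivial constituent on them.
\end{itemize}
Consequently, $H$ contains the inertia group in $G$ of each constituent of $\psi_M$. By the Clifford correspondence, $\chi=\psi^G$ is irreducible, and $\psi$ is the only irreducible constituent of $\chi_H$ that lies over characters of type $\tau$. Every Galois automorphism fixing $\chi$ therefore fixes $\psi$, so $\Q(\psi)\subseteq\Q(\chi)$.

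The kernel of $\chi$ is the core of $C_H(W)$ in $G$, which is trivial because $V$ is faithful. Let $L$ be a component of $G$ with $C_V(L)=0$. Each $G$-conjugate of $L$ maps to a component of $\ol H$ with no nonzero fixed vector in $W$, so $\psi$ has no trivial constituent on it. Since $\chi_{E(G)}$ is a sum of $G$-conjugates of $\psi_{E(G)}$, the character $\chi_L$ has no trivial constituent. Thus $\chi$ is thin by (R) for $(G,V)$, and so $\psi$ is thin. This proves the claim.

By minimality, $W=V$. As $V$ is faithful, we get $\tau=1$ in the first case, so $M$ is cyclic. In the second case, $\tau$ contains every component.
\end{proof}

We fix some more notation. Let $A$ be a maximal abelian normal subgroup of $G$. It is cyclic, and it contains $Z(F(G))$ and $Z(E(G))$. Every subgroup of $A$ is normal in $G$, so no element $a\ne1$ of $A$ fixes a nonzero vector. Hence
\[\ol V=V\otimes\ol\F_p=\bigoplus_\lambda V_\lambda,\]
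where the $V_\lambda$ are the eigenspaces of $A$ and each character $\lambda$ that occurs is faithful. Let $L_1,\dots,L_s$ be the components of $G$, and put $S_i=L_i/Z(L_i)$. Finally, put $\ell=\log(3n)$.

The next lemma supplies the characters to which (R) applies.

\begin{lemma}\label{supply}
Let $\lambda\in\Irr(A)$ be faithful. For each $i$, let $\psi_i\in\Irr(L_i)$ be a nontrivial character over $\lambda_{Z(L_i)}$. Then $\lambda\times\psi_1\times\dots\times\psi_s$ defines an irreducible character of the central product $AE(G)$, and every $\chi\in\Irr(G)$ over it is thin.
\end{lemma}

\begin{proof}
The character is well defined because all the central characters involved are restrictions of $\lambda$. Its $G$-conjugates are faithful on $A$ and nontrivial on every component. A minimal normal subgroup of $G$ either lies in $Z(F(G))\le A$ or is a product of components. Hence $\chi$ is faithful and has no trivial constituent on any component, and (R) applies.
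\end{proof}

Such characters $\psi_i$ always exist, so there is a thin character over each faithful $\lambda$.

\subsection{The order of a minimal eigenpair}

We begin with the Fitting subgroup. Put $F_0=F(G)\cap C_G(A)$.

\begin{lemma}\label{fitting}
The following hold.
\begin{enumerate}[(1)]
\item $|G:C_G(A)|\le n$ and $|A|\le Cn^2p^{2/3}$.
\item $F_0$ has class at most $2$ and center $A$, and $|F_0:A|\le n^2$.
\item The centralizer of $F_0E(G)$ in $G$ is $A$.
\item If $1\ne y\in F_0$, then $\dim C_V(y)\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each faithful character of $A$ has exactly $|G:C_G(A)|$ conjugates, and the set of those occurring in $\ol V$ is $G$-invariant. This gives the first bound. By Lemmas \ref{galois} and \ref{supply},
\[\varphi(|A|)\le n\max\{p^{1/2},|A|^{1/4}\}.\]
The second bound follows since $\varphi(|A|)\ge|A|^{3/4}/C$.

(2) The maximality of $A$ gives $Z(F_0)=A$. If $F_0$ had class $c\ge3$, then $\gamma_{c-1}(F_0)A$ would be an abelian normal subgroup of $G$ larger than $A$. So the class is at most $2$. An irreducible $F_0$-submodule of $\ol V$ is faithful, since it is faithful on the center. Its dimension is therefore $|F_0:A|^{1/2}$.

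(3) The centralizer lies in $C_G(A)$, whose generalized Fitting subgroup is $F_0E(G)$. Hence it equals $Z(F_0E(G))=A$.

(4) This is clear for $y\in A$. Otherwise $y$ is conjugate in $F_0$ to $ya$ for some $1\ne a\in A$. On each $V_\lambda$, the eigenvalues $1$ and $\lambda(a)^{-1}\neq 1$ of $y$ then have the same multiplicity.
\end{proof}

To handle the components, we need some known facts about a nonabelian simple group $S$. Let $d(S)\geq2$ be the least dimension of a nontrivial irreducible module for the universal cover of $S$ over $\ol\F_p$. Let $D_t$ be the fully deleted permutation module of $\operatorname{Sym}_t$ over $\F_p$. It consists of the vectors in $\F_p^t$ with coordinate sum zero, modulo the constant vectors among them.

\begin{lemma}\label{known}
The following hold.
\begin{enumerate}[(1)]
\item \cite{AG} The group $S$ is generated by two elements.
\item \cite{LS} If $S$ is neither alternating of degree at least $9$ nor of Lie type in characteristic $p$, then $\log|\Aut(S)|\le C(\log d(S))^2$.
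\item \cite{James, Wagner}, \cite[Section 5.3]{KL} If $t\ge9$, then $d(A_t)\ge t-2$. If $t$ is sufficiently large, then $D_t\otimes\ol\F_p$ is the only nontrivial irreducible module for $2.A_t$ over $\ol\F_p$ of dimension at most $t^{4/3}$.
\item \cite[Section 2]{KS} If $S$ is of Lie type over $\F_q$, where $q$ is a power of $p$ and the underlying algebraic group has rank $r$, then $S$ has a semisimple element of order at least $(q/C)^r$.
\item \cite{KP} An abelian quotient of a permutation group of degree $m$ has order at most $3^{m/3}$. Hence an abelian section of a Weyl group of rank $r$ has order at most $C^r$.
\end{enumerate}
\end{lemma}

Part (2) follows from the Landazuri--Seitz bound $\log d(S)\ge (r\log q)/C$ and the estimate $\log|\Aut(S)|\le Cr^2\log q$, with the constant absorbing the finitely many other groups. In part (4), one takes a generator of a cyclic torus of Singer type in a classical group. In an exceptional group, one takes a cyclic torus of order $\Phi_6(q)$, $\Phi_{12}(q)$, $\Phi_9(q)$, $\Phi_{18}(q)$, $q^7-1$, or $\Phi_{30}(q)$.

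Groups of Lie type in characteristic $p$ can act transitively on nonzero vectors, so (E) does not exclude them. Property (R) does.

\begin{lemma}\label{lie}
No $S_i$ is of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose $S=S_1$ is of Lie type over $\F_q$ with $q=p^f$ and rank $r$. Since $p$ is large, the universal cover $\widehat S$ is the finite group of simply connected type. Put $Z=Z(\widehat S)$, so that $|Z||\Out(S)|\le C^rf$. By Lemma \ref{known}(4), there is a maximal torus $T\geq Z$ of $\widehat S$ such that $T/Z$ has exponent at least $(q/C)^r\ge q^{0.9r}$.

We use three properties of the Deligne--Lusztig characters $R_T^\theta$, where $\theta\in\Irr(T)$; see \cite[Sections 1, 4--6]{DL}.
\begin{itemize}
\item The virtual character $R_T^\theta$ is nonzero, and its constituents lie over $\theta_Z$. The trivial character is a constituent only for $\theta=1$.
\item A Galois automorphism $\sigma$ sends $R_T^\theta$ to $R_T^{\theta^\sigma}$.
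\item If $R_T^\theta$ and $R_T^{\theta'}$ share a constituent, then $\theta$ and $\theta'$ are geometrically conjugate. That is, they are conjugate under the Weyl group when viewed as characters of the cocharacter lattice, which maps onto $T$.
\end{itemize}

For $\nu\in\Irr(Z)$, the extensions of $\nu$ to $T$ form a coset of $\Irr(T/Z)$. Working one prime at a time, we find in this coset a character $\theta_\nu$ whose order is divisible by the exponent of $T/Z$. Choose an irreducible constituent $\xi_\nu$ of $R_T^{\theta_\nu}$. It is nontrivial and lies over $\nu$.

Let $\lambda\in\Irr(A)$ be faithful. For each $i$ with $S_i\cong S$, fix a surjection $\widehat S\to L_i$ and let $\nu_i\in\Irr(Z)$ be the pullback of $\lambda_{Z(L_i)}$. Then $\xi_{\nu_i}$ descends to a character $\psi_i$ of $L_i$. Choose the remaining $\psi_i$ arbitrarily subject to Lemma \ref{supply}, and let $\chi$ be a thin character as in that lemma. Write $\xi=\xi_{\nu_1}$ and $\theta=\theta_{\nu_1}$, and let $N\ge q^{0.9r}$ be the order of $\theta$.

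Let $\sigma$ be a Galois automorphism fixing $\chi$. It permutes the constituents of $\chi_{E(G)}$, which are $G$-conjugate. So $\xi^\sigma$ is the image of some $\xi_\nu$ under an automorphism of $\widehat S$. This leaves at most $|Z||\Out(S)|$ possibilities for $\xi^\sigma$. If $\sigma$ induces $j\in J(\chi,N)$, then $\xi^\sigma$ is a constituent of $R_T^{\theta^j}$. Thus $\xi^\sigma$ determines $j$ up to the image in $(\Z/N\Z)^\times$ of the stabilizer of $\langle\theta\rangle$ in the Weyl group. That image has order at most $C^r$ by Lemma \ref{known}(5). Since $p$ is large, we obtain
\[|J(\chi,N)|\le C^rf\le N^{1/10}\quad\text{and}\quad\varphi(N)\ge N^{9/10}.\]
By Lemma \ref{galois}, $|\Q(\chi)\cap\Q_N:\Q|\ge N^{4/5}$. This exceeds both $N^{1/4}$ and $p^{1/2}\geq k$, a contradiction.
\end{proof}

From now on, we call $L_i$ an \emph{alternating component} if $S_i\cong A_{t_i}$ with $t_i\ge9$. An irreducible $E(G)$-submodule of $\ol V$ is a tensor product of irreducible modules for the $L_i$, and each factor is nontrivial by Proposition \ref{reduction}. Therefore
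\begin{equation}\label{tensor}
\prod_{i=1}^s d(S_i)\le n,\qquad\text{and in particular}\quad s\le\log_2n.
\end{equation}

\begin{lemma}\label{order}
We have $n|G|\le p^{2/3}\exp(C\ell^2)\prod t_i!$, where the product is taken over the alternating components.
\end{lemma}

\begin{proof}
By Lemma \ref{fitting}(3), the group $C_G(A)/A$ acts faithfully on $F_0E(G)$. The automorphisms of $F_0$ that are trivial on $A$ number at most
\[|\Aut(F_0/A)|\,|\Hom(F_0/A,A)|\le n^{4\log_2n}\cdot n^2.\]
The automorphisms of $E(G)$ number at most $s!\prod_i|\Aut(S_i)|$. By Lemma \ref{lie}, Lemma \ref{known}(2), and \eqref{tensor}, the factor $s!$ and the components that are not alternating contribute at most $\exp(C\ell^2)$. Now apply Lemma \ref{fitting}(1).
\end{proof}

\subsection{Eigenspaces for large eigenvalues}

The last ingredient says that a large eigenvalue cannot occur on nearly all of $V$. By Lemma \ref{lie}, Lemma \ref{known}(2), and \eqref{tensor}, there is an absolute constant $C_1\ge4$ such that $\log_2|\Aut(S_i)|\le C_1\ell^2$ whenever $L_i$ is not alternating. Put
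\[\delta=\frac1{C_1\ell^2}\le\frac14.\]

\begin{proposition}\label{eigenspace}
If $g\in G$ and $\zeta\in\F_p^\times$ is large, then the $\zeta$-eigenspace of $g$ in $V$ has codimension at least $\delta n$.
\end{proposition}

\begin{proof}
Suppose the codimension is $c<\delta n$. For $y\in G$, the commutator $[g,y]=g^{-1}g^y$ fixes the intersection of the $\zeta$-eigenspaces of $g$ and $g^y$. So its fixed space has codimension at most $2c<n/2$. By Lemma \ref{fitting}(4), $g$ centralizes $F_0$.

Next we show that $g$ normalizes each component $L$. Suppose $L^g\ne L$. By Lemma \ref{known}(1), $L$ has two generators $y_1,y_2$. The elements $[g,y_i]=(y_i^{-1})^gy_i$ have a common fixed space of codimension at most $3c$. On the other hand, $\ol V$ is a direct sum of modules $U'\otimes U$ for $L^g\times L$, where $U'$ and $U$ are irreducible of dimension at least $2$. The subgroup generated by the two pairs $((y_i^{-1})^g,y_i)$ projects onto both direct factors. By Schur's lemma, its fixed space in $U'\otimes U$ has dimension at most $1$. Hence $3c\ge3n/4$, a contradiction.

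Now let $L=L_i$ be a component that is not alternating, and suppose that $g$ does not centralize it. The $L$-conjugates of $g$ generate a subgroup of $\Aut(S_i)$ containing $S_i$. Some $\alpha\le\log_2|\Aut(S_i)|\le1/\delta$ of them already generate this subgroup. Let $X\le\langle g\rangle L$ be generated by these $\alpha$ conjugates. Then $X'\le L$ and $X'$ maps onto $S_i$, so $X'=L$. The intersection of the $\alpha$ eigenspaces is nonzero because $\alpha c<n$, and $X$ acts on it by scalars. Thus $C_V(L)\ne0$, contrary to Proposition \ref{reduction}. So $g$ centralizes $L$.

On each alternating component, $g^2$ induces an inner automorphism. By Lemma \ref{fitting}(3), we can therefore write
\[g^2=xz,\]
where $z\in A$ and $x$ lies in the product of the alternating components.

We claim that $x$ is conjugate in $E(G)$ to $x^{j^2}$ for every $j$ coprime to $|G|$. It suffices to check this for an element $y$ of a single alternating component $L_i$, where $|Z(L_i)|\le2$ and $j$ is odd. Since $\operatorname{Sym}_{t_i}$ is rational, it contains an element $\rho$ whose induced automorphism of $L_i$ satisfies $y^\rho=y^ju$ with $u\in Z(L_i)$. Then $y^{\rho^2}=y^{j^2}u^{j+1}=y^{j^2}$. As $\rho^2$ is even, the claim follows.

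Each $V_\lambda$ is invariant under $g$ and $E(G)$. Call $\lambda$ \emph{good} if the $\zeta$-eigenspace of $g$ in $V_\lambda$ has more than half the dimension of $V_\lambda$. The remaining spaces $V_\lambda$ have total dimension at most $2c<n/2$. If $\lambda$ is good, then $\mu=\zeta^2\lambda(z)^{-1}$ is an eigenvalue of $x$ on more than half of $V_\lambda$. By the claim, so is $\mu^{j^2}$. Hence $\mu^{j^2}=\mu$ for all $j$ coprime to $|G|$, which forces $\mu^{24}=1$.

It follows that $a=z^{24}$ acts as the scalar $\zeta^{48}$ on a subspace of dimension greater than $n/2$. For any $y\in G$, the element $a^{-1}a^y\in A$ then fixes a nonzero vector and so is trivial. Thus $a\in Z(G)$, and its order $M$ is the order of $\zeta^{48}$.

A thin character $\chi$ from Lemma \ref{supply} satisfies $\Q_M\subseteq\Q(\chi)$. Since $M^{1/4}<p^{1/4}\le k$, we get $\varphi(M)\le k$. The order of $\zeta$ is therefore at most
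\[48M\le48C_0k\log\log p=\frac{48C_0\varepsilon^2p}{k}=\frac p{2k}<\frac{p-1}k.\]
So $\zeta$ is not large, and this contradiction completes the proof.
\end{proof}

\section{Bounds on cyclic composition factors}\label{results}

\subsection{The main theorem}

We can now show that eigenpairs do not exist. A count of eigenvectors disposes of every case but one, and in that case we write down a vector violating (E).

\begin{theorem}\label{main}
There are absolute constants $\varepsilon>0$ and $p_0$ with the following property. If a finite group has a composition factor of prime order $p\ge p_0$, then it has an irreducible character $\chi$ such that, for some $N\geq1$,
\[|\Q(\chi)\cap\Q_N:\Q|>\max\Big\{\varepsilon\sqrt{p/\log\log p},\ N^{1/4}\Big\}.\]
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{start} an eigenpair exists, and we adopt the notation of Section \ref{general} for a minimal one $(G,V)$.

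Each element of $G$ has at most $n$ eigenvalues. By (E) and Proposition \ref{eigenspace}, $V$ is thus a union of at most $n|G|$ subspaces, each of codimension at least
\[\max\{1,\delta n\}\ge\tfrac34+\tfrac14\delta n.\]
Hence $n|G|\ge p^{3/4+\delta n/4}$, and Lemma \ref{order} gives
\[\exp(C\ell^2)\prod t_i!\ \ge\ p^{1/12+\delta n/4}.\]
Let $t$ be the largest of the $t_i$, with $t=1$ if there is no alternating component. By \eqref{tensor} and Lemma \ref{known}(3), the other $t_i$ are at most $\sqrt n+2$, and there are at most $\log_2n$ of them. So the left side is at most $\exp(C\sqrt n\,\ell^2)\,t!$. We have $\sqrt n\,\ell^2\le C(1+\delta n)$ for all $n$. Since $p$ is large, we conclude that
\[t!\ge p^{1/24+\delta n/8}.\]
In particular, $t$ is as large as we please, and $n\le C_1\ell^2\,t\log t$. It follows that $n\le t^{4/3}$.

By \eqref{tensor}, only one component $L$ has degree $t$, so $L\unlhd G$. By Lemma \ref{known}(3), we have $L\cong A_t$, and $V$ is a direct sum of copies of the absolutely irreducible module $D_t$. Write $V=D_t\otimes W$, where $w=\dim W\le2t^{1/3}$. Each $g\in G$ acts on $L$ as some permutation $\rho\in\operatorname{Sym}_t$. Then $(\rho\otimes1)^{-1}g$ commutes with $L$, so
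\[g=\rho\otimes h\quad\text{for some }h\in\GL(W).\]

We view $V$ as the space of functions $f\colon\{1,\dots,t\}\to W$ with sum zero, modulo the constant functions among them. Choose a basis $b_1,\dots,b_w$ of $W$ and put $b_0=-\sum_{i=1}^w(i+1)b_i$. The coefficient of $b_1$ in $b_0$ is $-2$, so the vectors $0,b_0,b_1,\dots,b_w$ are distinct. Let $f$ take the value $b_i$ exactly $i+1$ times for $0\le i\le w$, and the value $0$ elsewhere. There are $O(t^{2/3})$ points with a nonzero value, so $f$ exists and vanishes at more than half of the points. It has sum zero and is not constant. Hence it defines a nonzero vector $v\in V$.

By (E), we have $gv=\zeta v$ for some $g=\rho\otimes h$ in $G$ and some large $\zeta$. This means that
\[h\circ f\circ\rho^{-1}=\zeta f+b\]
for a constant $b\in W$. Comparing the most frequent values of the two sides gives $b=0$. Comparing the values taken exactly $i+1$ times then gives $hb_i=\zeta b_i$ for each $i$. So $h$ is the scalar $\zeta$.

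Multiplying $g$ by an element of $L$, we find an element $\rho'\otimes\zeta$ of $G$ in which $\rho'$ is the identity or a transposition. Its $\zeta$-eigenspace has codimension at most $w\le n/(t-2)$. Since $n\le t^{4/3}$ and $t$ is large, this is less than $\delta n$. This contradicts Proposition \ref{eigenspace}.
\end{proof}

\subsection{$k$-rational, semi-rational, and cut groups}

From here on, $k$ is an arbitrary positive integer.

\begin{corollary}\label{degree}
If a $k$-rational group has a composition factor of prime order $p$, then $p\le Ck^2\log\log(k+2)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, either $p<p_0$ or $p/\log\log p<k^2/\varepsilon^2$.
\end{proof}

The term $N^{1/4}$ in Theorem \ref{main} allows us to replace degrees by exponents.

\begin{corollary}\label{exponent}
Suppose that the exponent of $\Gal(\Q(G)/\Q)$ divides $m\ge2$. Then every cyclic composition factor of $G$ has order at most $\exp(m^C)$. In particular, the cyclic composition factors of semi-rational groups, quadratic rational groups, and cut groups have absolutely bounded order.
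\end{corollary}

\begin{proof}
Let $p\ge p_0$ be the order of a composition factor, and take $\chi$ and $N$ from Theorem \ref{main}. Clearly $N\ge3$. The group $(\Z/N\Z)^\times$ is generated by $\omega(N)+1$ elements, so
\[N^{1/4}<|\Q(\chi)\cap\Q_N:\Q|\le m^{\omega(N)+1}\le N^{C\log m/\log\log N}.\]
Hence $N\le\exp(m^C)$. The first statement follows, since $\varepsilon\sqrt{p/\log\log p}<N$. In a semi-rational group, the Galois orbits on conjugacy classes have length at most $2$. So the square of every Galois automorphism fixes all classes, and hence all characters. Thus $m=2$ applies to semi-rational groups, and it plainly applies to quadratic rational groups and cut groups.
\end{proof}

Together with Trefethen's theorem, this describes the vertex set of the prime graph.

\begin{corollary}\label{vertices}
For each $k$ there is a constant $c(k)$ such that every composition factor of a $k$-rational group $G$ is alternating or has order at most $c(k)$. Consequently, one of the following holds:
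\begin{enumerate}[(1)]
\item Every prime in $\pi(G)$ is at most $c(k)$.
\item $\pi(G)$ is the set of all primes up to $t$, where $t$ is the largest degree of an alternating composition factor of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement combines Corollary \ref{degree} with Lemma \ref{trefethen}. If (1) fails, then $t>c(k)$. Every prime divisor of the order of a composition factor is then at most $t$, and every prime up to $t$ divides $|A_t|$.
\end{proof}

\subsection{Sharpness}

Frobenius groups show that Corollary \ref{degree} is best possible up to logarithmic factors.

\begin{proposition}\label{sharp}
There is an absolute constant $B$ such that, for every sufficiently large $k$, some $k$-rational group has a composition factor of prime order $p\ge k^2/(\log k)^B$.
\end{proposition}

\begin{proof}
By the Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport}, there is a constant $B_0$ such that, with $y=\sqrt x/(2(\log x)^{B_0})$,
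\[\sum_{y<m\le2y}\#\{p\in(x,2x]:p\equiv1\ (\mathrm{mod}\ m)\}=\sum_{y<m\le2y}\frac1{\varphi(m)}\int_x^{2x}\frac{du}{\log u}+O\Big(\frac x{(\log x)^2}\Big).\]
The right side is positive for large $x$. So there are a prime $p\in(x,2x]$ and a divisor $m\in(y,2y]$ of $p-1$.

Consider the Frobenius group $C_p\rtimes C_m$. Its linear characters have fields of degree at most $m\le2y$. Its other irreducible characters are induced from $C_p$ and have fields of degree
\[\frac{p-1}m\le\frac{2x}y=4\sqrt x(\log x)^{B_0}.\]
Choose $x$ so that $4\sqrt x(\log x)^{B_0}=k$. Then the group is $k$-rational, and $p>x\ge k^2/(\log k)^B$ for a suitable $B$.
\end{proof}

\section{Outlook}

Corollary \ref{degree} and Proposition \ref{sharp} determine the growth of the largest cyclic composition factor of a $k$-rational group up to a power of $\log k$. The groups $C_p\rtimes C_m$ suggest that $k^2\log\log k$ is the true order of magnitude. To confirm this with these groups, one would need primes $p\equiv1\pmod m$ of size about $m\varphi(m)$, for moduli $m$ with $m/\varphi(m)$ of order $\log\log m$.

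We have not computed our constants. In particular, our results say nothing new about Thompson's conjecture \cite{Thompson} that the cyclic composition factors of rational groups have order at most $5$. An explicit list of primes for cut groups would be a natural first step toward the prime graphs of nonsolvable cut groups.

Finally, B\"achle \cite{Baechle} asked whether $|\Q(G):\Q|$ is absolutely bounded for cut groups. Corollary \ref{vertices} shows that a large prime ramified in $\Q(G)$ can divide the order of no composition factor other than an alternating one. We do not know whether such a prime can occur.

\end{document}
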